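\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Fundamental Limits of\\ Quantum Database Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two databases hold the halves of $n$ copies of a bipartite quantum state, paired in an unknown way. For every state, we determine when a measurement can recover the pairing. Exact recovery is governed by the R\'enyi-2 reflected entropy, whose classical case is the cycle mutual information of Cullina, Mittal, and Kiyavash. The threshold is $2\log n$, up to $O(\log\log n)$, with no assumption on the dimension or structure of the state. This gives the R\'enyi-2 reflected entropy a one-shot operational meaning. We also characterize the largest fraction of pairs that can be recovered and attain it with $n^2$ two-body measurements. For tensor powers, this second threshold is set by quantum mutual information. Finally, R\'enyi reflected entropy violates data processing at every non-integer order above two, which settles the range left open by Hayden, Lemm, and Sorce.
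\end{abstract}

\section{The quantum database alignment problem}
Each of $n$ users has one record in each of two databases. The two records of a user are correlated, but the labels that link them are missing. We allow the records to be quantum systems. They might be halves of noisy entangled pairs that arrived out of order, quantum states and their classical descriptions, or ordinary data.

How much correlation is needed to restore the pairing, and how should that correlation be measured?

Cullina, Mittal, and Kiyavash \cite{CMK} posed this question for classical records and introduced the cycle mutual information $I^\circ_2$. They proved that $I^\circ_2\ge 2\log n+\omega(1)$ suffices for exact recovery. Their converse covers records with i.i.d.\ coordinates from a fixed law. Further converses treat Gaussian and product laws \cite{DCK19,WH}. For high-dimensional laws of these types, nearly all users can be aligned when the mutual information exceeds $(1+\epsilon)\log n$ \cite{SGE,DCK20}, and nearly none when it is below $(1-\epsilon)\log n$ \cite{WYFM,WH}.

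The classical arguments compare likelihoods of matchings. With quantum records there is no table of likelihoods to compare. Testing one candidate pair disturbs the test of another, and the error events for different matchings have no joint distribution. Measuring the records first can destroy the possibility of alignment (Section~\ref{sec:prop}). Lost orderings of quantum systems have been studied for pure entangled pairs \cite{EFPPW} and for inputs designed to reveal a permutation \cite{KK}. We know of no earlier alignment thresholds for general mixed states. We find the thresholds for exact and partial recovery for all states.

\subsection{Notation}
Hilbert spaces are finite dimensional and logarithms are natural. Operators carry the inner product $\langle x,y\rangle=\tr(x^\dagger y)$ and its norm $\|x\|$. For Hermitian operators, $\le$ is the semidefinite order and $x_+$ is the positive part. Complex powers of a positive semidefinite operator are zero on its kernel.

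\subsection{Formal description}
An instance consists of the following objects:
\begin{center}
\begin{tabular}{ll}
$A_1,\dots,A_n$ & First database, copies of $\mcH_a$\\
$B_1,\dots,B_n$ & Second database, copies of $\mcH_b$\\
$\pi\in S_n$ & Hidden matching\\
$\rho$ & State of one user, on $\mcH_a\otimes\mcH_b$\\
$\sigma=\rho_a\otimes\rho_b$ & Product of the marginals of $\rho$
\end{tabular}
\end{center}
By restricting the spaces, we take $\rho_a$ and $\rho_b$ to be invertible. Let $\mcL$ be the space of operators on $\mcH_a\otimes\mcH_b$. For $x\in\mcL$, write
\[
x_\pi=\bigotimes_{i=1}^n x_{A_iB_{\pi(i)}} .
\]
Throughout, $z=\rho^{1/2}$.

\subsection{Generative model}
The matching $\pi$ is uniform and the databases are in the state $\rho_\pi$. An estimator, which may depend on $\rho$, is a measurement on all $2n$ registers. It consists of operators $M_{\hat\pi}\ge0$ that sum to $\one$, and it outputs $\hat\pi$ with probability $\tr(M_{\hat\pi}\rho_\pi)$. Optimizing over estimators, define
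\begin{align*}
P_e(n,\rho)&=\min\Pr[\hat\pi\ne\pi],\\
F(n,\rho)&=\max \tfrac1n\,\E\,|\{i:\hat\pi(i)=\pi(i)\}|.
\end{align*}
States that are diagonal in a product basis give the model of \cite{CMK}.

\subsection{Relationship to reflected entropy}
Regard $z$ as a unit vector in $(\mcH_a\otimes\mcH_a^*)\otimes(\mcH_b\otimes\mcH_b^*)$. Its R\'enyi entanglement entropies across this cut are the R\'enyi \emph{reflected entropies}, which Dutta and Faulkner \cite{DF} introduced in the study of holography. They obey data processing at integer orders at least two \cite{DF} and violate it at all orders in $(0,2)$ \cite{HLS}. Burri \cite{Burri} related the order $\infty$ to a hypothesis testing task. Our results give an operational meaning to the order two.

\section{Results}
Fix orthonormal bases $(e_r)$ and $(f_s)$ for the operators on $\mcH_a$ and $\mcH_b$. For $x\in\mcL$, let $R(x)$ be the matrix with $x=\sum_{r,s}R(x)_{rs}\,e_r\otimes f_s$, and let
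\[
b_k(x)=\tr\big((R(x)R(x)^\dagger)^k\big).
\]
This does not depend on the bases, and $b_1(x)=\|x\|^2$.

\begin{definition}
For real $k>0$, the order-$k$ cycle mutual information of a state is
\[
I^\circ_k(\rho)=\frac1{1-k}\log b_k(z),
\]
extended to $k=1$ by continuity.
\end{definition}

The matrix $R(z)R(z)^\dagger$ is the reduced state of the vector $z$, so $I^\circ_k$ is the R\'enyi reflected entropy. Suppose that $\rho$ is diagonal with entries $p(r,s)$ and the bases consist of matrix units. Then $R(z)$ is $(\sqrt{p(r,s)})$ padded with zeros. Thus the quantities of \cite{CMK} and \cite{DF} coincide on classical states.

The first two theorems are stated in terms of
\[
\gamma=n\exp(-I^\circ_2(\rho)/2).
\]
In asymptotic statements, $\rho$ and its dimension may depend on $n$ arbitrarily.

\begin{theorem}\label{thm:ach}
For every $\rho$ and $n$,
\[
P_e(n,\rho)\le\tfrac43\gamma^2 .
\]
Hence $P_e\to0$ if $I^\circ_2(\rho)\ge2\log n+\omega(1)$.
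\end{theorem}

Our main result is a converse that also holds for every state.

\begin{theorem}\label{thm:conv}
For every $\rho$ and $n\ge2$,
\[
P_e(n,\rho)\ge\bigg(\frac{\gamma}{\gamma+10\sqrt{1+I^\circ_2(\rho)}}\bigg)^2 .
\]
Hence $P_e\to1$ if $I^\circ_2(\rho)\le2\log n-\log\log n-\omega(1)$.
\end{theorem}

For $0<\epsilon<1$, let $N_\epsilon(\rho)$ be the largest $n$ with $P_e(n,\rho)\le\epsilon$. The two theorems give
\[
\log N_\epsilon(\rho)=\tfrac12I^\circ_2(\rho)+O_\epsilon\big(\log(2+I^\circ_2(\rho))\big),
\]
uniformly over all states.

Partial recovery depends on a different quantity,
\[
E_\lambda(\rho)=\tr(\rho-\lambda\sigma)_+=\max_{0\le T\le\one}\tr\big(T(\rho-\lambda\sigma)\big).
\]

\begin{theorem}\label{thm:part}
For every $\rho$ and $1<\kappa\le n$,
\[
E_{\kappa n}(\rho)-\frac5{\kappa^{1/4}}\le F(n,\rho)\le E_{n/\kappa}(\rho)+\frac{144}{\log\kappa}.
\]
The lower bound is attained with at most $n^2$ binary measurements, each on one register from each database.
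\end{theorem}

For records with i.i.d.\ components, both thresholds have single-letter formulas.

\begin{corollary}
Fix a non-product state $q$ and let $\rho=q^{\otimes\ell}$. Let $I$ and $V$ be the mean and variance of $\log q-\log(q_a\otimes q_b)$ in the state $q$. Suppose that $\ell/\log n\to c\in(0,\infty)$.
\begin{enumerate}
\item $P_e\to0$ if $cI^\circ_2(q)>2$, and $P_e\to1$ if $cI^\circ_2(q)<2$.
\item $F\to1$ if $cI>1$, and $F\to0$ if $cI<1$.
\item If $V>0$ and $(\ell I-\log n)/\sqrt{\ell V}\to s\in\mathbb{R}$, then $F\to\Phi(s)$, where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In product bases $R(x\otimes y)=R(x)\otimes R(y)$. Thus $I^\circ_2(\rho)=\ell I^\circ_2(q)$, which gives the first part.

Let $\beta(t)$ be the maximum of $\tr(T\rho)$ over $0\le T\le\one$ with $\tr(T\sigma)\le t$. The quantum Stein lemma \cite{HP,ON} says that $\beta(e^{-\ell r})$ tends to $1$ for $r<I$ and to $0$ for $r>I$. Its refinement \cite{Li,TH} says that $\beta(e^{-\ell I+s\sqrt{\ell V}})\to\Phi(s)$ when $V>0$. Since $\beta(t)-\lambda t\le E_\lambda\le\beta(1/\lambda)$, the other parts follow from Theorem~\ref{thm:part} with $\kappa=\ell$.
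\end{IEEEproof}

\section{Optimal estimation}
The optimal measurement solves a semidefinite program. Its dual \cite{YKL} gives
\begin{equation}\label{dual}
n!\,(1-P_e)=\min\{\tr Y: Y\ge\rho_\pi\text{ for all }\pi\}.
\end{equation}
We use this for achievability. The converse uses the following consequence of symmetry.

\begin{lemma}\label{lem:sym}
There is an operator $0\le M\le\one$ with
\[
\tr((\one-M)\rho_\id)=P_e=\sum_{\pi\ne\id}\tr(M\rho_\pi).
\]
\end{lemma}
\begin{IEEEproof}
For $\tau\in S_n$, let $U_\tau$ permute the $B$ registers so that $U_\tau\rho_\pi U_\tau^\dagger=\rho_{\tau\pi}$. Take an optimal estimator and set $M=\frac1{n!}\sum_\tau U_\tau^\dagger M_\tau U_\tau$. Then $\tr(M\rho_\pi)=\frac1{n!}\sum_\tau\tr(M_\tau\rho_{\tau\pi})$. This equals $1-P_e$ at $\pi=\id$, and its sum over $\pi$ is $1$.
\end{IEEEproof}

\subsection{A sequential algorithm}
Fix $0\le T'\le\one$ in $\mcL$ and visit the pairs $(i,j)$ in any fixed order. If $A_i$ and $B_j$ are both unmatched, measure them with Kraus operators $\sqrt{T'}$ and $\sqrt{\one-T'}$, and match them on the first outcome. At the end, complete the matching arbitrarily.

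This runs position-based decoding \cite{AJW} for all users on the same registers. Earlier steps disturb those registers, so the test must reject a false pair even when one of its halves is in an arbitrary state.

\begin{lemma}\label{lem:trim}
Let $T$ be a projector with $\tr(T\sigma)\le t$, and let $\theta>0$. There is $0\le T'\le\one$ such that
\[
\tr(T'\rho)\ge\tr(T\rho)-2\sqrt{t/\theta}
\]
and, for all states $\xi,\xi'$,
\[
\tr(T'(\xi\otimes\rho_b))\le\theta,\qquad \tr(T'(\rho_a\otimes\xi'))\le\theta .
\]
\end{lemma}
\begin{IEEEproof}
For projectors $\Pi_a,\Pi_b$, put $\Pi=\Pi_a\otimes\Pi_b$, $T'=\Pi T\Pi$, and
\[
\Psi=\tr(T'\sigma)+\theta\big(2-\tr(\Pi_a\rho_a)-\tr(\Pi_b\rho_b)\big).
\]
Start with $\Pi=\one$, so that $\Psi\le t$. The positive operator $H=\tr_b(T'(\one\otimes\rho_b))$ is supported on $\Pi_a$, and $\tr(T'\sigma)=\tr(H\rho_a)$.

If $H$ has a unit eigenvector $\psi$ with eigenvalue $\theta'>\theta$, replace $\Pi_a$ by $\Pi_a-\psi\psi^\dagger$. Then $H$ becomes $H-\theta'\psi\psi^\dagger$, and $\Psi$ changes by $(\theta-\theta')\psi^\dagger\rho_a\psi\le0$. Make such removals on either side until none is available. The process stops because ranks decrease, and at that point the last two inequalities hold.

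Since $\Psi\le t$, we have $\|(\one-\Pi)z\|^2\le t/\theta$. Thus $\|T\Pi z\|\ge\|Tz\|-\sqrt{t/\theta}$, which implies the first inequality.
\end{IEEEproof}

The construction takes time polynomial in the dimension of one user. We do not know whether a polynomial-size circuit can also reach the exact recovery threshold for every state of polynomial dimension.

\section{Generating functions}
The cycle decomposition of \cite{CMK} holds for arbitrary operators once they are written in the bases $(e_r)$ and $(f_s)$. We will apply it to $z$, to complex powers of $\rho$, and to an operator likelihood ratio.

\begin{lemma}\label{lem:cyc}
Let $x\in\mcL$, and let $c_k$ be the number of $k$-cycles in $\pi'\pi^{-1}$. Then
\[
\langle x_\pi,x_{\pi'}\rangle=\prod_k b_k(x)^{c_k}.
\]
Moreover, $0\le b_k(x)\le b_2(x)^{k/2}$ for $k\ge2$.
\end{lemma}
\begin{IEEEproof}
Write $R=R(x)$. In the product basis, $x_\pi$ has coordinates $\prod_iR_{r_is_{\pi(i)}}$. Summing over $r_1,\dots,r_n$ gives
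\[
\langle x_\pi,x_{\pi'}\rangle=\sum_{s_1,\dots,s_n}\prod_i(R^\dagger R)_{s_{\pi(i)}s_{\pi'(i)}} .
\]
The sum factors over cycles, and a $k$-cycle contributes $\tr((R^\dagger R)^k)$. The last claim compares the $k$-norm and the $2$-norm of the eigenvalues of $R^\dagger R$.
\end{IEEEproof}

\begin{lemma}\label{lem:path}
For $n=2$ and $x,y\in\mcL$,
\[
|\langle y_{A_1B_1}\otimes x_{A_2B_2},\,x_{(12)}\rangle|\le\|y\|\,b_2(x)^{3/4}.
\]
\end{lemma}
\begin{IEEEproof}
With $R=R(x)$, the inner product is
\[
\sum\overline{R(y)_{r_1s_1}}\,R_{r_1s_2}\overline{R_{r_2s_2}}R_{r_2s_1}=\langle R(y),RR^\dagger R\rangle .
\]
Apply Cauchy--Schwarz and $\|RR^\dagger R\|^2=b_3(x)\le b_2(x)^{3/2}$.
\end{IEEEproof}

From now on, $b=b_2(z)=\exp(-I^\circ_2(\rho))$.

\section{Achievability}
Dimension-free bounds on discrimination error in terms of pairwise overlaps are known \cite{BT,CL}. The version that we need follows quickly from \eqref{dual}.

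\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
Assume $\gamma<1$, since otherwise the bound is trivial. Let $Y$ attain \eqref{dual}. The square root is operator monotone, so $Y^{1/2}\ge z_\pi$ for all $\pi$. With $S=\sum_\pi z_\pi$,
\[
n!=\sum_\pi\tr(z_\pi^2)\le\tr(Y^{1/2}S)\le(\tr Y)^{1/2}\|S\| .
\]
At most $n^d$ permutations move exactly $d$ points. By Lemma~\ref{lem:cyc} and $b_1(z)=1$,
\[
\frac{\|S\|^2}{n!}\le1+\sum_{d\ge2}n^db^{d/2}=\frac{1-\gamma+\gamma^2}{1-\gamma}.
\]
Together these give $P_e\le\gamma^2/(1-\gamma+\gamma^2)\le\frac43\gamma^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm:part}]
Let $T$ project onto the support of $(\rho-\kappa n\sigma)_+$. Then $\tr(T\rho)\ge E_{\kappa n}$ and $\tr(T\sigma)\le1/(\kappa n)$. Run the sequential algorithm with the test $T'$ from Lemma~\ref{lem:trim}, taking $\theta=1/(\sqrt\kappa\,n)$.

Fix $\pi$ and a user $i$, and let $j=\pi(i)$. Purify each user's state. Represent each step by an isometry that is controlled on the earlier outcomes and writes its own outcome to a new qubit. A rejection or a skipped test is written as $0$.

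Call a step \emph{interfering} if it precedes $(i,j)$ and involves $A_i$ or $B_j$. There are at most $2n$ such steps. Let $\psi$ be the component of the state vector in which all interfering steps so far wrote $0$. An interfering step acts on $\psi$ by an operator $0\le D\le\one$, namely a controlled $\sqrt{\one-T'}$. Let $\phi$ be the unit vector obtained by the same evolution with each such $D$ replaced by $\one$.

In $\phi$, the pair $A_iB_j$ has state $\rho$ and is independent of the other database registers. At an interfering step, the tested pair therefore has a state of the form $\rho_a\otimes\xi'$ or $\xi\otimes\rho_b$. Since $\one-D\le T'$, we get $\langle\phi,(\one-D)\phi\rangle\le\theta$.

We now argue as in Sen's union bound \cite{Sen}. Write $D\psi-\phi=D(\psi-\phi)-(\one-D)\phi$ and use convexity of $|\cdot|^2$ in an eigenbasis of $D$. This gives
\[
\|D\psi-\phi\|^2\le\|\psi-\phi\|^2+\theta .
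\]
All other steps preserve the distance. Thus $\|\psi-\phi\|^2\le2n\theta$ on reaching $(i,j)$, and this pair is matched with probability at least
\begin{align*}
\|\sqrt{T'}\psi\|^2&\ge\tr(T'\rho)-2\sqrt{2n\theta}\\
&\ge E_{\kappa n}-(2+2\sqrt2)\kappa^{-1/4}.
\end{align*}
Averaging over $i$ and $\pi$ proves the bound.
\end{IEEEproof}

\section{Converse}
\subsection{Exact recovery}
The converse in \cite{CMK} estimates the probability of one transposition error by Cram\'er's theorem, and then applies the second moment method to the number of such errors. We replace the first step with positivity of a Fourier transform, which needs no product structure. We replace the second with a second moment bound for a sum of operators.

Consider two users first. Write the spectral decompositions, over nonzero eigenvalues,
\[
\rho_0:=\rho_\id=\sum_\lambda\lambda P_\lambda,\qquad
\rho_1:=\rho_{(12)}=\sum_\mu\mu Q_\mu .
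\]
Let $\nu$ be the measure on $\mathbb{R}$ that places mass $\sqrt{\lambda\mu}\tr(P_\lambda Q_\mu)$ at $w_{\lambda\mu}=\log(\mu/\lambda)$. It is a tilted law of the log-likelihood ratio of Nussbaum and Szko{\l}a \cite{NS}. By Lemma~\ref{lem:cyc}, its Fourier transform satisfies
\begin{align}
\varphi(t)=\int e^{\ii tw}\,d\nu(w)&=\langle\rho_0^{1/2+\ii t},\rho_1^{1/2+\ii t}\rangle\notag\\
&=b_2(\rho^{1/2+\ii t})\ge0. \label{pos}
\end{align}
In particular, $\nu$ has total mass $b$. The probability density $\sech(\pi t)$ has Fourier transform $\sech(w/2)$. Define
\[
h=\int\sech(w/2)\,d\nu(w)=\int\sech(\pi t)\,\varphi(t)\,dt .
\]

\begin{lemma}\label{lem:h}
With $L=1+I^\circ_2(\rho)$, we have $h\ge b/(eL)$.
\end{lemma}
\begin{IEEEproof}
Because $\varphi\ge0$ and $L\ge1$,
\[
\int\sech\Big(\frac w{2L}\Big)d\nu=\int L\sech(\pi Lt)\,\varphi(t)\,dt\le Lh .
\]
Also $\int e^{w/2}d\nu=\sum\mu\tr(P_\lambda Q_\mu)\le1$, and likewise $\int e^{-w/2}d\nu\le1$. So a random variable $W$ with law $\nu/b$ has $\E\cosh(W/2)\le1/b$. Concavity of $y^{1/L}$ gives $\cosh(w/(2L))\le\cosh(w/2)^{1/L}$. By Jensen's inequality,
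\[
\frac{Lh}{b}\ge\E\big[\cosh(W/2)^{-1/L}\big]\ge b^{1/L}\ge e^{-1}.
\]
\end{IEEEproof}

The following operator takes the place of the indicator of a transposition error:
\[
K=\sum_{\lambda,\mu}\sech\Big(\frac{w_{\lambda\mu}}2\Big)Q_\mu P_\lambda
=\int\sech(\pi t)\,\rho_1^{\ii t}\rho_0^{-\ii t}\,dt .
\]
Let $v=\rho_1^{1/2}K$. We regard $v$ as an element of $\mcL\otimes\mcL$, with factors $A_1B_1$ and $A_2B_2$. It is symmetric under exchange of the factors, because $\rho_0$ and $\rho_1$ are. Define $g\in\mcL$ by $\langle y,g\rangle=\langle y\otimes z,v\rangle$ for all $y\in\mcL$.

\begin{lemma}\label{lem:K}
We have $\langle z\otimes z,v\rangle=h$ and
\[
\|v\|^2\le2h,\qquad\|K\rho_0^{1/2}\|^2\le2h,\qquad\|g\|^2\le h^{3/2}.
\]
\end{lemma}
\begin{IEEEproof}
The identity follows by inserting the sum for $K$ into $\tr(\rho_0^{1/2}\rho_1^{1/2}K)$. The operators $Q_\mu P_\lambda$ are mutually orthogonal, with squared norms $\tr(P_\lambda Q_\mu)$. Hence the first two squared norms equal $\int e^{\pm w/2}\sech^2(w/2)\,d\nu$. Both are at most $2h$, since $e^{\pm w/2}\sech(w/2)\le2$.

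For the last bound, use the integral for $K$. With $x(t)=\rho^{1/2+\ii t}$, cyclicity of the trace gives
\[
\langle y,g\rangle=\int\sech(\pi t)\,\big\langle y\rho^{\ii t}\otimes x(t),\,x(t)_{(12)}\big\rangle\,dt .
\]
We have $\|y\rho^{\ii t}\|\le\|y\|$. By Lemma~\ref{lem:path}, \eqref{pos}, and Jensen's inequality,
\[
|\langle y,g\rangle|\le\|y\|\int\sech(\pi t)\,\varphi(t)^{3/4}\,dt\le\|y\|\,h^{3/4}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
Let $\tau$ range over the transpositions in $S_n$. Let $K_\tau$ act as $K$ on the two users moved by $\tau$, and as the identity elsewhere. Then $v_\tau=z_\tau K_\tau\in\mcL^{\otimes n}$ is $v$ on those two users, tensored with $z$ on each other user. Put
\[
X=\sum_\tau v_\tau,\qquad u=\langle z_\id,X\rangle=\binom n2h .
\]
The inner product $\langle v_\tau,v_{\tau'}\rangle$ equals $\|v\|^2$, $\|g\|^2$, or $h^2$, according as $\tau$ and $\tau'$ share two users, one, or none. Each $\tau$ shares one user with $2(n-2)$ others, and $(n-2)^2h\le2u$. By Lemma~\ref{lem:K},
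\begin{equation}\label{second}
\|X\|^2\le2u+2(n-2)u\sqrt h+u^2\le u(\sqrt2+\sqrt u)^2 .
\end{equation}

Take $M$ from Lemma~\ref{lem:sym} and split
\[
u=\langle(\one-M)z_\id,X\rangle+\sum_\tau\tr\big((K_\tau z_\id)(Mz_\tau)\big).
\]
Since $0\le M\le\one$, we have $\|(\one-M)z_\id\|^2\le P_e$ and $\sum_\tau\|Mz_\tau\|^2\le P_e$. Lemma~\ref{lem:K} gives $\sum_\tau\|K_\tau z_\id\|^2\le2u$. Cauchy--Schwarz and \eqref{second} now yield
\[
u\le\sqrt{P_e}\,\big(\|X\|+\sqrt{2u}\big)\le\sqrt{P_eu}\,\big(\sqrt8+\sqrt u\big).
\]
Thus $P_e\ge(1+\sqrt{8/u})^{-2}$. By Lemma~\ref{lem:h} and $\binom n2\ge n^2/4$,
\[
8/u\le32eL/\gamma^2\le100L/\gamma^2 .
\]
This proves the bound. Under the stated asymptotic condition, $\gamma^2/L\to\infty$.
\end{IEEEproof}

\subsection{Partial recovery}
We first treat states that are dominated by a multiple of $\sigma$. The proof adapts the second moment calculation for classical broken samples \cite{BH}. Its operator norm step is a variant of the bound on quantum maximal correlation \cite{Beigi}.

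\begin{lemma}\label{lem:bounded}
Let $\tilde\rho\le\chi\sigma$ be a state, with $\chi\le n$. In the alignment problem for $n'\le n$ copies of $\tilde\rho$, any measurement that guesses a partner for each user makes at least $k\ge1$ correct guesses with probability at most $10^n(\chi/n)^{k/2}$.
\end{lemma}
\begin{IEEEproof}
Assume $k\le n'$. Let $\omega_a=(\rho_a+\tilde\rho_a)/2$, define $\omega_b$ likewise, and put $\omega=\omega_a\otimes\omega_b$. Then $\tilde\rho\le4\chi\omega$, so $x=\omega^{-1/4}\tilde\rho\,\omega^{-1/4}$ satisfies
\[
b_1(x)=\tr(\tilde\rho\,\omega^{-1/2}\tilde\rho\,\omega^{-1/2})\le4\chi .
\]

We claim that the singular values of $R(x)$ are at most $2$. For operators $Y_a,Y_b$ with $\|Y_a\|=\|Y_b\|=1$, consider
\[
\zeta(s)=\tr\Big(\tilde\rho\,\big(\omega_a^{-\frac s2}Y_a\omega_a^{-\frac{1-s}2}\otimes\omega_b^{-\frac{1-s}2}Y_b\omega_b^{-\frac s2}\big)\Big).
\]
This function is entire and bounded on the strip $0\le\operatorname{Re}s\le1$. On $\operatorname{Re}s=0$ it equals $\tr(\tilde\rho\,C_bC_a)$, where $C_a=Y_a'\omega_a^{-1/2}$, $C_b=\omega_b^{-1/2}Y_b'$, and $Y_a',Y_b'$ are unitary conjugates of $Y_a,Y_b$. Since $\tilde\rho_a\le2\omega_a$ and $\tilde\rho_b\le2\omega_b$,
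\[
|\zeta(s)|^2\le\tr(\tilde\rho_bC_bC_b^\dagger)\tr(\tilde\rho_aC_a^\dagger C_a)\le4 .
\]
The same holds on $\operatorname{Re}s=1$ with the roles of $a$ and $b$ exchanged. The three lines theorem gives $|\tr(x(Y_a\otimes Y_b))|=|\zeta(1/2)|\le2$, which is the claim. Hence $b_j(x)\le4^j\chi$ for all integers $j\ge1$.

Fix a set of $k$ users. There are $N=\binom{n'}kk!$ assignments $\iota$ of partners to them. Let $\tilde\rho_\iota$ and $x_\iota$ be the averages of $\tilde\rho_\pi$ and $x_\pi$ over the $\pi$ that extend $\iota$. The mean of $n^{\#\mathrm{cycles}}$ over $S_m$ is $\binom{n+m-1}m$, which is at most $4^n$ for $m\le n$. So Lemma~\ref{lem:cyc} gives
\[
\|x_\iota\|^2\le(4\chi)^k\,4^{n'-k}\,4^n\le16^n\chi^k .
\]

The state $\Omega=\omega_\pi$ does not depend on $\pi$, and $\tilde\rho_\iota=\Omega^{1/4}x_\iota\Omega^{1/4}$. Let $M_\iota$ be the measurement operator for guessing $\iota$ on the chosen users. Then $\sum_\iota M_\iota\le\one$ and
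\[
\|\Omega^{1/4}M_\iota\Omega^{1/4}\|^2=\tr(M_\iota\Omega^{1/2}M_\iota\Omega^{1/2})\le\tr(M_\iota\Omega).
\]
By Cauchy--Schwarz, all $k$ guesses are correct with probability
\[
\frac1N\sum_\iota\tr(M_\iota\tilde\rho_\iota)\le\big(16^n\chi^k/N\big)^{1/2}.
\]
A union bound over the $\binom{n'}k\le2^n$ sets gives $(32^n\chi^k/k!)^{1/2}$. Finally, $n^k/k!\le e^n$ and $32e<100$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:part}]
Put $\lambda=n/\kappa$, $\eta=E_\lambda$, and $\delta=48/\log\kappa$. We must show $F\le\eta+3\delta$, so assume $\eta+3\delta<1$. Then $\kappa\ge256$ and $1-\eta\ge\kappa^{-1/4}$.

We split $z$ in the manner of Datta and Renner \cite{DR}. Let $\Delta=(\rho-\lambda\sigma)_+$ and $G=\lambda\sigma+\Delta\ge\rho$. Then $z=y+y'$, where
\[
y=\lambda\sigma G^{-1}z,\qquad y'=\Delta G^{-1}z .
\]
If $0\le H\le G$, then $HG^{-1}\rho\,G^{-1}H\le HG^{-1}H\le H$. Thus $yy^\dagger\le\lambda\sigma$ and $\|y'\|^2\le\tr\Delta=\eta$. In particular, $\|y\|\ge1-\sqrt\eta\ge(1-\eta)/2$. With $y_0=y/\|y\|$, the state $\tilde\rho=y_0y_0^\dagger$ satisfies
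\[
\tilde\rho\le4n\kappa^{-1/2}\sigma\le n\kappa^{-1/4}\sigma .
\]
Project $z$ onto the line through $y$. This gives $z=c_0y_0+c_1y_1$ with $y_0,y_1$ orthonormal and $|c_1|^2\le\eta$, where the second term is omitted if $c_1=0$. Consequently
\[
z_\pi=\sum_{J\subseteq\{1,\dots,n\}}c_0^{\,n-|J|}c_1^{|J|}\,y^J_\pi .
\]
Here $y^J_\pi$ places $y_1$ on $A_iB_{\pi(i)}$ for $i\in J$, and $y_0$ on the other matched pairs. For fixed $\pi$, these operators are orthonormal.

Fix an estimator. Let $N_\pi$ be the sum of $M_{\hat\pi}$ over those $\hat\pi$ that agree with $\pi$ on at least $(\eta+2\delta)n$ users. On families of operators $(o_\pi)$, define the seminorm
\[
\|o\|_*=\big(\E_\pi\|N_\pi^{1/2}o_\pi\|^2\big)^{1/2}.
\]
The probability of that much agreement is $\|z\|_*^2$.

By orthonormality, the terms with $|J|>(\eta+\delta)n$ sum to an operator whose squared norm is an upper tail of $\mathrm{Bin}(n,|c_1|^2)$. By Hoeffding's inequality, their sum has seminorm at most $e^{-\delta^2n}$.

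For any other $J$, the number $\|y^J\|_*^2$ is the same agreement probability in a modified model. Users in $J$ have state $y_1y_1^\dagger$ and the rest have state $\tilde\rho$. The event requires at least $\delta n$ correct guesses outside $J$. Conditioned on the restriction of $\pi$ to $J$, the users outside $J$ form an alignment problem for $\tilde\rho$. Lemma~\ref{lem:bounded} gives
\[
\|y^J\|_*\le10^{n/2}\kappa^{-\delta n/16}=10^{n/2}e^{-3n}.
\]
There are at most $2^n$ such terms, and $2\sqrt{10}<e^2$. The triangle inequality gives $\|z\|_*\le e^{-\delta^2n}+e^{-n}\le2e^{-\delta^2n}$. Therefore
\[
F\le\eta+2\delta+4e^{-2\delta^2n}.
\]
Since $n\ge\kappa$, the last term is at most $2/(\delta^2\kappa)\le\delta$.
\end{IEEEproof}

\section{Properties of quantum cycle mutual information}\label{sec:prop}
If $\rho$ is pure with Schmidt probabilities $p$, then $z=\rho$ and $R(z)R(z)^\dagger$ has eigenvalues $p_rp_s$. So $I^\circ_2(\rho)$ is twice the R\'enyi-2 entropy of $p$. Measuring both halves in the Schmidt basis halves this value, and roughly takes the square root of the number of users who can be aligned.

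For mixed states the loss can be total. Let $d$ be prime, and let $\psi$ be uniform over the vectors of $d+1$ mutually unbiased bases of $\mathbb{C}^d$. These vectors form a $2$-design \cite{KR}, so for Hermitian $H$,
\[
\E(\psi^\dagger H\psi)^2=\frac{(\tr H)^2+\tr(H^2)}{d(d+1)} .
\]
Let $A$ hold the classical name of $\psi$ and let $B$ hold $\psi$. With $\psi'$ an independent copy, $b=\E|\psi^\dagger\psi'|^4=2/(d(d+1))$. By Theorem~\ref{thm:ach}, any $n=o(d)$ users can be aligned exactly.

Now apply the same measurement $(H_y)$ to every $B$ register first. The resulting distribution $p$ has
\[
\sum_{\psi,y}\frac{p(\psi,y)^2}{p_a(\psi)p_b(y)}=\sum_y\frac{\E(\psi^\dagger H_y\psi)^2}{\tr(H_y)/d}\le\frac{2d}{d+1}<2 .
\]
Markov's inequality gives $E_\lambda(p)\le2/\lambda$. By Theorem~\ref{thm:part} with $\kappa=\sqrt n$, only a fraction $O(1/\log n)$ of the users can then be aligned, whatever $d$ and the measurement are.

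\subsection{Data processing inequality}
The data processing inequality in \cite{CMK,DF} covers integer orders. Hayden, Lemm, and Sorce \cite{HLS} gave counterexamples for $0<k<2$ and left the non-integer orders above two open.

\begin{theorem}
For real $k>0$, $I^\circ_k$ is nonincreasing under all local channels if and only if $k$ is an integer and $k\ge2$. At every other order it fails for a classical distribution.
\end{theorem}
\begin{IEEEproof}
By \cite{DF,HLS}, it suffices to give a counterexample for non-integer $k>2$. We merge two symbols, as in \cite{HLS}, and use the sign pattern of fractional powers of tridiagonal matrices, as in \cite{JLW}.

Let $r=\lceil k\rceil$, let $C$ be the adjacency matrix of the path on $\{0,\dots,r\}$, and let $G=\one+\epsilon C$. The binomial series gives
\[
(G^{k-1})_{0r}=\binom{k-1}r\epsilon^r+O(\epsilon^{r+1}).
\]
Exactly one factor of $(k-1)(k-2)\cdots(k-r)$ is negative, and none is zero. Fix $0<\epsilon<1/2$ small enough that $(G^{k-1})_{0r}<0$.

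Let the first record $x$ be uniform on the path. The second record names each edge incident to $x$ with probability $\epsilon$. If $x\in\{0,r\}$, it is a special symbol $*_x$ with probability $\delta$. With the remaining probability it is $x$ itself. The nonzero block of $R(z)R(z)^\dagger$ is then $G/(r+1)$.

Merging $*_0$ and $*_r$ replaces $G$ by $G_\delta$, in which the entries $(0,r)$ and $(r,0)$ are increased by $\delta$. We have
\[
\frac d{d\delta}\tr(G_\delta^k)\Big|_{\delta=0}=2k\,(G^{k-1})_{0r}<0 .
\]
For small $\delta>0$, the merge therefore lowers $b_k(z)$ and raises $I^\circ_k$.
\end{IEEEproof}

\end{document}
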